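\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Hh}{\mathcal{H}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Curvature Additivity for the Determinant Line Bundle]
{A Simple Proof of Curvature Additivity for the Determinant Line Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simple proof of Scott's theorem that cutting a family of
closed manifolds along a hypersurface equips the determinant line
bundle of the Dirac operators with a metric and a unitary connection
whose curvature is the sum of the curvatures for the two pieces.
Gaussian elimination moves the three bundles to the hypersurface, where
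there are local frames in which the connection forms themselves add.
\end{abstract}

\maketitle

\section{Introduction}

Consider a family $D$ of chiral Dirac operators, with parameter space
$B$, on a closed manifold $M=X^0\cup_Y X^1$ cut along a hypersurface.
Impose complementary boundary conditions $P$ and $1-P$ on its
restrictions $D^0$ and $D^1$ to the two pieces. Scott \cite{Sc00} used
the Cauchy data along $Y$ to put a Hermitian metric and a compatible
connection on the determinant line bundle of each of these three
families, and showed that the curvatures satisfy
\begin{equation}\label{e:main}
\RR^{D}=\RR^{(D^0,P)}+\RR^{(D^1,1-P)}.
\end{equation}
This note gives a simpler proof, including the construction of the
metrics and connections. There are two steps. First, the three families
are cases of one transmission problem, which Gaussian elimination turns
into a Toeplitz family on $Y$. Second, if a local frame is allowed to
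differ from the Toeplitz family by any smoothing term, then the product
of frames for the two pieces is a frame for $M$. In these frames the
connection forms add by the Leibniz rule.

The proof in \cite{Sc00} starts from an isomorphism between the first
determinant bundle and the tensor product of the other two. That
isomorphism rests on the multiplicativity of determinant lines in exact
sequences, a composition theorem for Toeplitz determinant lines, and a
Mayer--Vietoris argument whose details are left to other papers
(Lemma~2.5 and Theorems~2.7 and~3.2 of the arXiv version). The two
resulting connections are then found to differ, on the determinant
sections, by the logarithmic derivative of a Fredholm determinant. This
calculation is written out where the operators are invertible. A second
derivation in the same paper uses the curvature operators of infinite
rank bundles. Our proof of \eqref{e:main} needs no splitting
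isomorphism, correction term or curvature operator, and it treats all
points of $B$ and all indices at once. The splitting isomorphism follows
at the end as a corollary. Beyond standard facts about
pseudodifferential operators and Fredholm determinants, we quote only
the basic theory of the Calder\'on projection, which is needed already
to state \eqref{e:main}.

The ingredients have earlier sources, and our contribution is the
shorter route through them. The description of determinant lines by
frames is Segal's \cite{Se04}. Replacing a cut manifold by a pair of
Cauchy data spaces goes back to Bojarski (see \cite{BW93}). Our
Lemma~\ref{l:elim} is the elementary case of the exact sequence lemma of
\cite{Sc00} in which one operator is invertible. Products of perturbed
Toeplitz operators occur in Scott's composition theorem, and the Leibniz
rule is implicit in his comparison of connections. The sewing of
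determinant lines is taken further in \cite{MS01}, and the curvature
operators reappear in the eta forms of \cite{Sc02,Sc07}, but we know of
no later proof of \eqref{e:main}. For the $\zeta$-function connection,
which is a different one, additivity in a surgery limit is due to Piazza
\cite{Pi96}.

\section{Grassmann Sections and Determinant Lines}\label{s:det}

We work with a smooth fibration over $B$ whose fibre $M$ is closed,
connected and even-dimensional. It carries a vertical metric and spin
structure, a horizontal distribution, and a Hermitian twisting bundle
with unitary connection. These give a family $D:H^1(M)\to L^2(M)$ of
Dirac operators from positive to negative spinors; coefficient bundles
and the parameter are omitted from the notation. A subfibration of
hypersurfaces cuts each fibre as $M=X^0\cup_YX^1$. The data are of
product type near $Y$, so that there $D=\sigma(\partial_u+D_Y)$, with
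$u$ increasing into $X^0$. Write $D^i$ for the restriction of $D$ to
$X^i$, and $\gamma_i:H^1(X^i)\to H^{1/2}(Y)$ for restriction to $Y$.

The positive spinors along $Y$ form an infinite rank Hermitian bundle
$\Hh\to B$ with a unitary connection $\nabla^Y$ \cite{BF86}. In a local
trivialization $\nabla^Y=d+\Theta$, where the $1$-form $\Theta$ takes
values in differential operators on $Y$. For operator families on $\Hh$
we write $S\equiv S'$ when $S-S'$ is a smooth family of smoothing
operators. On smooth pseudodifferential families this relation is
preserved by products, adjoints and $[\nabla^Y,\,\cdot\,]$, and
$\Tr[S,S']=0$ if $S\equiv0$.

Locally on $B$, choose a real number $\lambda$ outside the spectrum of
$D_Y$ and let $\Pi$ be the spectral projection for $(\lambda,\infty)$.
Up to $\equiv$ it is independent of $\lambda$. A \emph{Grassmann
section} is a family of orthogonal projections $P\equiv\Pi$. If
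$\ker D_Y$ has constant rank, as is assumed in \cite{Sc00}, this is the
definition used there. We need two standard facts about the orthogonal
Calder\'on projections $C^i$ of the $D^i$.
\begin{itemize}
\item[(A)] The maps $D^i:H^1(X^i)\to L^2(X^i)$ and $\gamma_i$ are
surjective, and $\gamma_i$ maps $\ker D^i$ bijectively onto
$C^iH^{1/2}(Y)$.
\item[(B)] $C^0$ and $1-C^1$ are Grassmann sections.
\end{itemize}
For (A) see \cite[Chapters 8--12]{BW93}, and for (B) in the case of a
single operator see \cite{Sc95,Gr99}. The projections $C^i$ are built
from the inverses of the invertible doubles, and so form smooth families
of classical pseudodifferential operators (see \cite[\S3]{Sc07}). This
gives (B) in general, since such a family is $\equiv0$ as soon as each
member is smoothing.

For a Grassmann section $P$, let $(D^0,P)$ be the restriction of $D^0$
to $\ker(P\gamma_0)$, and let $(D^1,1-P)$ be the restriction of $D^1$ to
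$\ker((1-P)\gamma_1)$. Put $W_P=PH^{1/2}(Y)$. Two Grassmann sections
define the Toeplitz family
\[
(P,Q)=QP:W_P\longrightarrow W_Q,
\]
which is Fredholm because $PQ$ inverts it modulo smoothing operators.

Now let $A:E\to F$ be a smooth Fredholm family between Hilbert bundles.
Smoothness is meant in norm, in a local trivialization of the fibration.
A \emph{frame} of $A$ over an open subset of $B$ is a family of
isomorphisms
\[
T:E\oplus\CC^m\longrightarrow F\oplus\CC^n
\]
such that $T-(A\oplus0)$ is a smooth family of trace class operators. We
identify $T$ with $T\oplus1_{\CC^k}$, so that any two frames can be
given the same $m$ and $n$. The line bundle $\Det A$ has a nowhere
vanishing local section $[T]$ for each frame, subject to
\begin{equation}\label{e:ratio}
[T]=\det(T'^{-1}T)\,[T'],
\end{equation}
where $\det$ is the Fredholm determinant. Its determinant section is
$[A]$ where $A$ is invertible, and zero elsewhere.

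Frames exist near every point, for any $m,n$ with $n-m=\ind A$. Indeed,
at that point $A\oplus0$ has index zero, so a finite rank perturbation
makes it invertible, and invertibility is an open condition. For the
Dirac and Toeplitz families the perturbation can be given a smooth
Schwartz kernel, by density of smooth sections. Such frames are smooth
in every trivialization, so $\Det A$ does not depend on the
trivialization.

If $q-1$ is of trace class and has range in a closed subspace $N$, then
$q$ is block triangular and
\begin{equation}\label{e:restr}
\det q=\det(q|_N).
\end{equation}
This shows that $\Det A$ is Quillen's bundle \cite{Qu85} (compare
\cite{Fu04}). To see this, replace $A$ by $A\oplus0$ to make the index
zero, which leaves Quillen's bundle unchanged. Its local models are
$\det(A^{-1}V)^*\otimes\det V$, for finite rank $V\subset F$ transverse
to $A$. If $T-A$ has range in $V$, then $T$ maps $A^{-1}V$
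isomorphically onto $V$, and the determinant of this map is a section of
the model. These sections are compatible with enlarging $V$, since $T=A$
modulo $V$, and they satisfy \eqref{e:ratio} by \eqref{e:restr}.

\section{Reduction to the Hypersurface}

An equation that can always be solved may be eliminated without changing
the determinant bundle.

\begin{lem}\label{l:elim}
Let $(a,c):E\to F\oplus G$ be a smooth family with $a$ surjective. It is
Fredholm if and only if $c|_{\ker a}$ is. In that case there is a
canonical isomorphism
\[
\Det(a,c)\cong\Det(c|_{\ker a})
\]
preserving determinant sections.
\end{lem}

\begin{proof}
Locally $\ker a$ is a smooth subbundle with a smooth complement on which
$a$ is invertible. Thus $(a,c)$ is block triangular, with $c|_{\ker a}$
and an isomorphism on the diagonal, which proves the first claim.

Let $\tilde c:E\oplus\CC^m\to G\oplus\CC^n$ be a smooth trace class
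perturbation of $c\oplus0$, and let $t$ be its restriction to
$N=\ker a\oplus\CC^m$. By the same triangular form, $T=(a,\tilde c)$ is
a frame of $(a,c)$ exactly when $t$ is a frame of $c|_{\ker a}$, and
every frame $t$ arises in this way. For two such frames $aT'^{-1}T=a$,
so $T'^{-1}T-1$ has range in $N$, and on $N$ we have
$T'^{-1}T=t'^{-1}t$. By \eqref{e:restr}, the rule $[T]\mapsto[t]$ is a
well-defined isomorphism. Taking $\tilde c=c$ gives the statement about
determinant sections.
\end{proof}

\begin{prop}\label{p:red}
The families $D$, $(D^0,P)$ and $(D^1,1-P)$ are Fredholm, and there are
canonical isomorphisms preserving determinant sections
\begin{gather*}
\Det D\cong\Det(C^0,1-C^1),\\
\Det(D^0,P)\cong\Det(C^0,P),\qquad
\Det(D^1,1-P)\cong\Det(P,1-C^1).
\end{gather*}
\end{prop}

\begin{proof}
Take any row of the following table, in which $\ker P\subset H^{1/2}(Y)$.
\[
\begin{array}{c|cc|cc}
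\text{family}&E_0&E_1&Q_0&Q_1\\ \hline
D&H^1(X^0)&H^1(X^1)&C^0&1-C^1\\
(D^0,P)&H^1(X^0)&\ker P&C^0&P\\
(D^1,1-P)&W_P&H^1(X^1)&P&1-C^1
\end{array}
\]
If $E_i=H^1(X^i)$, put $a_i=D^i$. Otherwise let $a_i$ be the map to the
zero space and let $\gamma_i$ denote the inclusion of $E_i$ in
$H^{1/2}(Y)$. On $E_0\oplus E_1$ define
\[
a=a_0\oplus a_1,\qquad c(\psi_0,\psi_1)=\gamma_0\psi_0-\gamma_1\psi_1 .
\]
Then $a|_{\ker c}$ is the family in the first column. (For the first
row, two $H^1$ sections join to form an $H^1$ section on $M$ exactly
when they agree on $Y$.) By (A) both $a$ and $c$ are surjective, so we
may eliminate either one:
\[
\Det(a|_{\ker c})\cong\Det(a,c)\cong\Det(c|_{\ker a}).
\]
Again by (A), $\gamma_0\oplus\gamma_1$ identifies $\ker a$ with
$W_{Q_0}\oplus\ker Q_1$, and $c$ becomes
\[
(x,y)\longmapsto x-y=\bigl((1-Q_1)x-y,\;Q_1x\bigr)
\in\ker Q_1\oplus W_{Q_1}.
\]
The first component is surjective. Its kernel is a graph over $W_{Q_0}$,
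on which the second component is $(Q_0,Q_1)$. Eliminating the first
component gives $\Det(c|_{\ker a})\cong\Det(Q_0,Q_1)$. The Fredholm
property passes back from $(Q_0,Q_1)$ along the same three steps.
\end{proof}

\section{The Metric and the Connection}

To accommodate the summands $\CC^m$, enlarge $\Hh$ by a trivial bundle
of large finite rank, as if isolated points had been added to $Y$. Give
it the standard metric and the connection $d$, and put $\Pi=0$ on it.
Then $W_P\oplus\CC^m$ is itself the range of a Grassmann section.

We extend operators $W_P\to W_Q$ by zero on $\ker P$. Call a family of
isomorphisms $T:W_P\to W_Q$ \emph{admissible} if
\[
T\equiv\Pi .
\]
This congruence does not involve $P$ or $Q$. Since $QP\equiv\Pi$, an
admissible $T:W_P\oplus\CC^m\to W_Q\oplus\CC^n$ is a frame of $(P,Q)$.
The frames with smooth kernels from Section~\ref{s:det} are admissible,
so admissible frames exist near every point whenever $n-m=\ind(P,Q)$.

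The unitary connections $P\nabla^YP$ and $Q\nabla^YQ$ give $T$ the
covariant derivative $\nabla T=Q[\nabla^Y,T]P$. Adjoints are taken in
$L^2$. Traces of smoothing operators, and determinants of operators
$\equiv1$, are the same on every Sobolev space.

\begin{lem}\label{l:omega}
Products, inverses and adjoints of admissible isomorphisms are
admissible. If $T:W_P\to W_Q$ is admissible then $\nabla T\equiv0$, and
the $1$-form $\omega(T)=\Tr(T^{-1}\nabla T)$ satisfies
\begin{align}
\omega(ST)&=\omega(S)+\omega(T)
 &&\text{for admissible $S:W_Q\to W_{Q'}$},\label{e:a}\\
\omega(T^*)&=\overline{\omega(T)},\label{e:b}\\
\omega(T)&=d\log\det T &&\text{if $P=Q$}.\label{e:c}
\end{align}
\end{lem}

\begin{proof}
Put $L=PQ\equiv\Pi$. The operators $s=P-LT$ and $s'=Q-TL$ are smoothing,
and $T^{-1}=L+sL+sT^{-1}s'\equiv\Pi$. Products and adjoints are
admissible because $\Pi^2=\Pi=\Pi^*$. Differentiating $\Pi^2=\Pi$ gives
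$\Pi[\nabla^Y,\Pi]\Pi=0$, and hence $\nabla T\equiv0$.

Equation \eqref{e:a} is the trace of the Leibniz rule
\[
(ST)^{-1}\nabla(ST)=T^{-1}(S^{-1}\nabla S)T+T^{-1}\nabla T,
\]
and \eqref{e:b} follows from $\nabla(T^*)=(\nabla T)^*$. For
\eqref{e:c}, put $g=T+(1-P)\equiv1$, and write the direct sum connection
$P\nabla^YP+(1-P)\nabla^Y(1-P)$ locally as $d+\Theta'$, with $\Theta'$
pseudodifferential. The derivative of $g$ for this connection is
$\nabla T$, so
\[
\omega(T)=\Tr(g^{-1}dg)+\Tr[g^{-1}\Theta',\,g-1].
\]
The first term is $d\log\det g=d\log\det T$ by Jacobi's formula, and the
second vanishes because $g-1$ is smoothing.
\end{proof}

\begin{thm}\label{t:conn}
The bundle $\Det(P,Q)$ has a Hermitian metric and a compatible
connection such that, for every admissible frame $T$,
\begin{equation}\label{e:conn}
\|[T]\|^2=\det(T^*T),\qquad \nabla^{\Det}[T]=\omega(T)\,[T].
\end{equation}
\end{thm}

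\begin{proof}
Neither $\det(T^*T)$ nor $\omega(T)$ changes when $T$ is replaced by
$T\oplus1$. If $T=T'q$ for another admissible frame $T'$, then
$[T]=(\det q)[T']$, while
\[
\det(T^*T)=|\det q|^2\det(T'^*T'),\qquad
\omega(T)=\omega(T')+d\log\det q
\]
by \eqref{e:a} and \eqref{e:c}. So both formulas are independent of the
frame. Compatibility is the identity
$d\log\det(T^*T)=\omega(T^*T)=\overline{\omega(T)}+\omega(T)$.
\end{proof}

Proposition~\ref{p:red} carries these metrics and connections to
$\Det D$, $\Det(D^0,P)$ and $\Det(D^1,1-P)$. This is the construction of
\cite[\S4]{Sc00}, which uses the same three Toeplitz families and the
formulas \eqref{e:conn} for their finite rank perturbations. In
particular, where $D$ is invertible its determinant section has squared
norm $\det(T^*T)$ with $T=(C^0,1-C^1)$, and likewise for the two pieces.
The curvature form of a line bundle is unchanged by transport along any
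isomorphism. Hence the curvatures $\RR^D$, $\RR^{(D^0,P)}$ and
$\RR^{(D^1,1-P)}$ of our connections are those of \cite{Sc00}, and each
equals $d\omega(T)$ for any admissible frame $T$ of the corresponding
Toeplitz family.

\section{Additivity}

\begin{thm}[Scott]\label{t:add}
For every splitting $M=X^0\cup_YX^1$ of the fibration and every
Grassmann section $P$,
\[
\RR^{D}=\RR^{(D^0,P)}+\RR^{(D^1,1-P)}\qquad\text{in }\Omega^2(B).
\]
\end{thm}

\begin{proof}
Near a given point of $B$, and for $m$ large, choose admissible frames
\[
W_{C^0}\oplus\CC^l\xrightarrow{\;T_0\;}W_P\oplus\CC^m
\xrightarrow{\;T_1\;}W_{1-C^1}\oplus\CC^n
\]
of $(C^0,P)$ and $(P,1-C^1)$. Then $T_1T_0$ is an admissible frame of
$(C^0,1-C^1)$, and by \eqref{e:a}
\begin{equation}\label{e:forms}
\omega(T_1T_0)=\omega(T_0)+\omega(T_1).
\end{equation}
Apply $d$.
\end{proof}

The same frames give the splitting of the bundle itself.

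\begin{cor}
The rule $[T_0]\otimes[T_1]\mapsto[T_1T_0]$ defines an isomorphism
\[
\Det(D^0,P)\otimes\Det(D^1,1-P)\cong\Det D
\]
of Hermitian line bundles with connection. In particular, the holonomy
of $\Det D$ around any loop is the product of the holonomies for the two
pieces.
\end{cor}

\begin{proof}
Replacing $T_0$ by $T_0q$, or $T_1$ by $qT_1$, multiplies both sides of
the rule by $\det q$, and adding an identity summand to both frames
changes neither side. So the rule is well defined. It preserves
connections by \eqref{e:forms}, and it preserves metrics because
$\det(T_0^*T_1^*T_1T_0)=\det(T_0^*T_0)\det(T_1^*T_1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF86} J.-M. Bismut and D. S. Freed, \emph{The analysis of
elliptic families. I. Metrics and connections on determinant bundles},
Comm. Math. Phys. \textbf{106} (1986), 159--176.

\bibitem{BW93} B. Boo\ss-Bavnbek and K. P. Wojciechowski,
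\emph{Elliptic Boundary Problems for Dirac Operators}, Birkh\"auser,
Boston, 1993.

\bibitem{Fu04} K. Furutani, \emph{On the Quillen determinant},
J. Geom. Phys. \textbf{49} (2004), 366--375; arXiv:math/0309127.

\bibitem{Gr99} G. Grubb, \emph{Trace expansions for pseudodifferential
boundary problems for Dirac-type operators and more general systems},
Ark. Mat. \textbf{37} (1999), 45--86.

\bibitem{MS01} J. Mickelsson and S. Scott, \emph{Functorial QFT, gauge
anomalies and the Dirac determinant bundle}, Comm. Math. Phys.
\textbf{219} (2001), 567--605; arXiv:hep-th/9908207.

\bibitem{Pi96} P. Piazza, \emph{Determinant bundles, manifolds with
boundary and surgery}, Comm. Math. Phys. \textbf{178} (1996), 597--626.

\bibitem{Qu85} D. Quillen, \emph{Determinants of Cauchy--Riemann
operators over a Riemann surface}, Funct. Anal. Appl. \textbf{19}
(1985), 31--34.

\bibitem{Sc95} S. Scott, \emph{Determinants of Dirac boundary value
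problems over odd-dimensional manifolds}, Comm. Math. Phys.
\textbf{173} (1995), 43--76.

\bibitem{Sc00} S. Scott, \emph{Splitting the curvature of the
determinant line bundle}, Proc. Amer. Math. Soc. \textbf{128} (2000),
2763--2775; arXiv:math/9812124.

\bibitem{Sc02} S. Scott, \emph{Eta forms and the Chern character},
arXiv:math/0211355.

\bibitem{Sc07} S. Scott, \emph{Eta forms and determinant lines},
arXiv:0712.2230.

\bibitem{Se04} G. Segal, \emph{The definition of conformal field
theory}, in: Topology, Geometry and Quantum Field Theory, London Math.
Soc. Lecture Note Ser. \textbf{308}, Cambridge Univ. Press, 2004,
421--577.

\end{thebibliography}

\end{document}
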